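\documentclass[12pt]{article}
\usepackage{amsmath, amsfonts, latexsym, amsthm, amssymb}
\newtheorem{theor}{\hspace{1cm}{\sc Theorem}}[section]
\newtheorem{theor0}{\hspace{1cm}{\sc Theorem}}
\newtheorem{sledst}[theor]{\hspace{1cm}{\sc Corollary}}
\newtheorem{lemma}[theor]{\hspace{1cm}{\sc Lemma}}
\theoremstyle{definition}
\newtheorem{defin}[theor]{\hspace{1cm}{\sc Definition}}
\newtheorem{exa}[theor]{\hspace{1cm}{\sc Example}}
\newtheorem*{rem}{\hspace{1cm}{\sc Remark}}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\Div}{div}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\C{\mathbb C}
\def\CC{({\mathbb C}\setminus 0)}
\def\CP{\mathbb C\mathbb P}

\begin{document}

\begin{center}
{\Large A short proof of the relative\\[1mm] Kouchnirenko--Bernstein formula}
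\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

Esterov's computation of the multiplicities of determinantal and
resultantal singularities \cite{E09} rests on one theorem, the relative
Kouchnirenko--Bernstein formula (\cite[Theorem 2.6]{E09}, see also
\cite{E06} and \cite[Theorem 1.15]{E08}). It concerns $n$ germs of
meromorphic sections of line bundles along the compact part of an
$n$-dimensional toric variety, and it makes two claims:
\begin{quote}
A) if the leading coefficients are in general position, then the
intersection number is $n!$ times a mixed volume of pairs of polyhedra;

B) otherwise the intersection number is larger, or is not defined.
\end{quote}
We give a short direct proof (Theorem \ref{main}). It also shows that
claim B needs a mild condition on the Newton polyhedra, and that this
condition is necessary and sufficient. The condition is automatic for
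determinantal and resultantal multiplicities, and in the following special
case, where the toric variety is $\C^n$ (see Subsection \ref{ssvol} for the
notation).

\begin{theor0}[{\cite[Theorem 1]{E09}}] \label{local}
Suppose that the Newton polyhedra $B_1,\ldots,B_n$ of the components of a
holomorphic germ $f:(\C^n,0)\to(\C^n,0)$ have bounded complements in
$\R^n_+$. Then the local degree of $f$ (taken to be infinite at a
non-isolated zero) is at least
$n!\Vol\bigl((\R^n_+,B_1),\ldots,(\R^n_+,B_n)\bigr)$. Equality holds if and
only if the leading coefficients of $f$ are in general position.
\end{theor0}

The earlier proofs of the general formula that we know of are the two in
\cite[Subsection 2.5]{E09}. Both begin with a reduction to generic
coefficients, and both rely on D.~Bernstein's theorem \cite{B}. The shorter
one, suggested by Khovanskii, then passes to Laurent polynomials, truncates
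the polyhedra, compactifies the variety and subtracts two global root
counts. The other one passes to holomorphic sections and deforms them on a
toric variety of dimension $n+1$. For an isolated point there are also
approaches through Hilbert--Samuel multiplicities \cite{KK},
Monge--Amp\`ere masses \cite{Ras}, and Bernstein's homotopy method
\cite{M}.

Our proof uses neither Bernstein's theorem nor a compactification, and
treats degenerate and meromorphic sections together with all the others. It
has three steps.

\textbf{(1)} As one polyhedron moves linearly to another, the volume of the
pair is swept out by the bounded facets (Lemma \ref{sweep}).

\textbf{(2)} By induction on the dimension, the same sum over facets is the
contribution of the compact toric divisors to the intersection number
(Lemma \ref{phi}). This gives the exact identity
$$\mbox{intersection number}\;=\;n!\cdot\mbox{mixed volume}\;+\;\mbox{residual index}.$$

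\textbf{(3)} The residual index counts roots of a perturbed system. In
general position there are none. In a degenerate position, under the
condition mentioned above, we write down a perturbation that has one (Lemma
\ref{resid}).

Each step has precursors. Splitting off the compact toric divisors appears
in \cite[Lemma 2.18]{E09}, where it serves to compare two systems with the
same polyhedra. Our point is that the part split off can be evaluated at
once, so that the remaining reductions are not needed. Studying the volume
as a function of the support numbers goes back to Minkowski; for its
relation to intersection numbers on compact toric varieties and toric
bundles, see \cite{PK}, \cite{T} and \cite{HKM}. Producing an extra root
from a degenerate truncation is an idea of Bernstein \cite{B}, used in the
local setting in \cite{M}. Non-negativity of the residual index is an
instance of the positivity described in \cite[Chapter 12]{F2}. We do not
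assume any of these results.

Section \ref{s1} fixes the notation and states the applications to
multiplicities. Section \ref{s2} contains the main theorem, whose entire
proof is Subsection \ref{ssproof}. Section \ref{s3} deduces the
applications. The other results of \cite{E09}, such as those on stable mixed
volumes and on Milnor fibers, are not discussed here.

{\scriptsize \tableofcontents}

\section{Applications}\label{s1}

\subsection{Pairs of polyhedra and leading coefficients}\label{ssvol}

Fix a rational convex polyhedral cone $\tau\subset(\R^n)^*$ with non-empty
interior, possibly the whole space, and let $C\subset\R^n$ be its dual
cone. By a \textit{polyhedron} we mean a set $\conv(S)+C$ with a finite
non-empty $S\subset\Z^n$. For $\gamma\in\tau$, let $P(\gamma)$ be the
minimum of $\gamma$ on $P$, and let $P^\gamma$ be the face where it is
attained. This face is bounded exactly when $\gamma\in\Int\tau$. Volumes in
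$\R^n$ and in hyperplanes of rational direction are normalized by the
integer lattice, and the $0$-dimensional volume of a point is $1$.

\begin{defin}[\cite{E06}, \cite{E09}]
Polyhedra $A$ and $B$ form a \textit{pair} if their symmetric difference is
bounded. Its volume is $V(A,B)=\vol(A\setminus B)-\vol(B\setminus A)$.
Pairs are added by componentwise Minkowski addition, and the \textit{mixed
volume} of pairs $p_1,\ldots,p_n$ is
$$\Vol(p_1,\ldots,p_n)=\frac1{n!}\sum_{\varnothing\ne J\subset\{1,\ldots,n\}}
(-1)^{n-|J|}\,V\Bigl(\sum_{j\in J}p_j\Bigr).$$
\end{defin}
By the polarization identity, any symmetric function of $n$ pairs that is
additive in each argument and equals $V$ on the diagonal coincides with
$\Vol$. That a sum of pairs is a pair, and that $\Vol$ has these
properties, will follow from Lemmas \ref{sweep} and \ref{phi}.

Let $f=\sum c_at^a$ be a Laurent series in the coordinates of the torus
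$T=\CC^n$. Its \textit{Newton polyhedron} is
$B=\conv\{a\,|\,c_a\ne0\}+C$; for all series considered below, this is a
polyhedron in our sense. For $\gamma\in\Int\tau$, the \textit{truncation}
$f^\gamma$ is the Laurent polynomial $\sum_{a\in B^\gamma}c_at^a$.

\begin{defin}\label{genpos}
The leading coefficients of $f_1,\ldots,f_n$ are \textit{in general
position} if there is no $\gamma\in\Int\tau$ for which
$f_1^\gamma,\ldots,f_n^\gamma$ have a common zero in $T$.
\end{defin}

In Theorem \ref{local}, both $\tau$ and $C$ are positive orthants.

\subsection{Resultantal and determinantal multiplicities}\label{ssres}

Let $\Sigma_1,\ldots,\Sigma_n\subset\Z^N$ be finite non-empty sets, and put
$m=n-N$. For $J\subset\{1,\ldots,n\}$, let $d(J)$ be the dimension of
$\conv\sum_{i\in J}\Sigma_i$, with $d(\varnothing)=0$. As in
\cite[Subsection 3.2]{E09}, we assume that the sets of differences
$\Sigma_i-\Sigma_i$ together generate $\Z^N$, and that the collection is
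\textit{essential}: $|J|-d(J)<m$ for every $J\subsetneq\{1,\ldots,n\}$.

Write $\C[\Sigma]$ for the space of Laurent polynomials with exponents in
$\Sigma$. The \textit{resultantal variety}
$R\subset H=\bigoplus_i\C[\Sigma_i]$ is the closure of the set of systems
that have a root in $\CC^N$. Consider a holomorphic germ
$w:(\C^m,0)\to(H,0)$. If $w^{-1}(R)=\{0\}$, then its \textit{multiplicity}
is the intersection number of its graph with $\C^m\times R$.

The $i$-th component of $w$ is a series $f_i(y,x)$ in $y\in\CC^N$ and
$x\in\C^m$. Take $C=\{0\}\times\R^m_+$, let $B_i$ be the Newton polyhedron
of $f_i$, and put $A_i=\conv(\Sigma_i)\times\R^m_+$.

\begin{sledst}[{cf. \cite[Corollary 3.10]{E09}}]\label{res}
Suppose that the sets $A_i\setminus B_i$ are bounded. If the leading
coefficients of $f_1,\ldots,f_n$ are in general position, then the
multiplicity of $w$ is defined and equals
$n!\Vol\bigl((A_1,B_1),\ldots,(A_n,B_n)\bigr)$. Otherwise it is strictly
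larger or is not defined.
\end{sledst}

Now let $W_1,\ldots,W_q$ be matrices whose entries are holomorphic germs
$(\C^m,0)\to(\C,0)$. Let $W_j$ have size $l_j\times k_j$, where
$l_j\leqslant k_j$ and $m=\sum_j(k_j-l_j+1)$. The multiplicity of this
collection is defined as above, with the variety of collections of
degenerate matrices in the role of $R$. Let $f_1,\ldots,f_n$,
$n=\sum_jk_j$, be the entries of the rows
$(y_{j,1},\ldots,y_{j,l_j-1},1)\cdot W_j$. If $f_i$ comes from $W_j$, let
$\Sigma_i$ be the set of exponents of $y_{j,1},\ldots,y_{j,l_j-1},1$. Then
$B_i$ is the prism, or Cayley polyhedron, over the Newton polyhedra of the
entries of a column of $W_j$.

\begin{sledst}[{\cite[Theorem 1.25]{E09}}]\label{matr}
If the Newton polyhedra of all entries have bounded complements in
$\R^m_+$, then the conclusion of Corollary \ref{res} holds for the
multiplicity of $(W_1,\ldots,W_q)$.
\end{sledst}

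Both corollaries are proved in Section \ref{s3}.

\section{Intersection numbers on toric varieties}\label{s2}

\subsection{Toric varieties and indices}\label{sstor}

We list the textbook facts that the proof uses.

\textbf{Toric varieties} (see \cite{F1}). Let $\Gamma$ be a fan with
support $\tau$ that is \textit{simple}, i.e. each of its cones is generated
by a part of a lattice basis. Let $X\supset T$ be its smooth toric variety.
We write $\Gamma_1$ for the set of primitive generators of the rays of
$\Gamma$, and $D_\gamma$ for the toric divisor of $\gamma\in\Gamma_1$. The
\textit{compact part} $Z\subset X$ is the union of the orbits of those
cones whose relative interiors lie in $\Int\tau$. It is a compact set.

A polyhedron $P$ is \textit{compatible} with $\Gamma$ if $P(\cdot)$ is
linear on each cone. It then defines the line bundle
$L_P=\mathcal O\bigl(-\sum_\gamma P(\gamma)D_\gamma\bigr)$. A meromorphic
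function $f$, regarded as a section of $L_P$, has the divisor
$\Div f-\sum_\gamma P(\gamma)D_\gamma$.

(T1) Any finitely many polyhedra are compatible with some simple
subdivision of $\Gamma$. The induced map $X'\to X$ is proper and is the
identity on $T$, and the preimage of $Z$ is the compact part of $X'$.

(T2) A cone with generators $\gamma_1,\ldots,\gamma_n$ gives a chart
$\C^n\subset X$ in which $t^a=\prod_jz_j^{\gamma_j(a)}$. These charts cover
$X$. In such a chart, $L_P$ is trivialized by $t^v$, where $v$ is the
vertex of $P$ with $\gamma_j(v)=P(\gamma_j)$ for all $j$. In particular,
$t^a$ is a holomorphic section of $L_P$ for every $a\in P\cap\Z^n$.

(T3) If $\gamma\in\Gamma_1\cap\Int\tau$, then $D_\gamma\subset Z$ is a
smooth compact toric variety, and $L_P|_{D_\gamma}$ is the line bundle of
the polytope $P^\gamma$, translated to $\ker\gamma$.

\textbf{Indices.} Let $s_1,\ldots,s_n$ be meromorphic sections of line
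bundles on a small neighborhood $U$ of $Z$, with no poles outside $Z$. The
divisor of $s_i$ has a class
$[s_i]\in H^2\bigl(U,\,U\setminus(Z\cup\{s_i=0\})\bigr)$, which depends
additively on the divisor. Its image in $H^2(U)$ is the first Chern class
of the bundle. If the sections have no common zeros in $U\setminus Z$, then
the product of these classes lies in $H^{2n}(U,U\setminus Z)$, and the
\textit{intersection number}, or \textit{index}, is
$$\ind(s_1,\ldots,s_n)=\int_U[s_1]\cdots[s_n].$$
If there is no such $U$, the index is not defined.\footnote{In \cite{E09}
the set of common zeros is required to be compact. For germs this is the
same condition: $Z$ is cut out by the holomorphic functions $t^c$,
$0\ne c\in C\cap\Z^n$, and they are locally constant on any compact
analytic set.} Pulling back by a proper map of degree $1$, as in (T1),
preserves the index. For holomorphic sections we also have conservation of
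number:

(N) Fix a compact neighborhood $K\subset U$ of $Z$. If a sufficiently small
holomorphic perturbation of $s_1,\ldots,s_n$ has only simple common zeros
in $K$, then their number is $\ind(s_1,\ldots,s_n)$.

\subsection{The formula and its equality case}

Let $A_1,\ldots,A_n$ be polyhedra compatible with $\Gamma$. Let $s_i$ be a
non-zero germ along $Z$ of a meromorphic section of $L_{A_i}$, with no
poles outside $Z$. On the torus it is given by a convergent Laurent series
$f_i$, whose Newton polyhedron we denote by $B_i$.

\begin{defin}\label{indep}
The polyhedra $B_1,\ldots,B_n$ are \textit{independent} if there are points
$a_i,b_i\in B_i\cap\Z^n$ with $\det(b_1-a_1,\ldots,b_n-a_n)\ne0$, and
\textit{dependent} otherwise.
\end{defin}

\begin{theor}[Relative Kouchnirenko--Bernstein formula]\label{main}
Suppose that the symmetric difference of $A_i$ and $B_i$ is bounded for
every $i$, and put $M=n!\Vol\bigl((A_1,B_1),\ldots,(A_n,B_n)\bigr)$.
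\newline 1) If the leading coefficients of $f_1,\ldots,f_n$ are in general
position, then $\ind(s_1,\ldots,s_n)$ is defined and equals $M$.
\newline 2) Suppose that they are not in general position, and the index is
defined. Then it is strictly larger than $M$ if $B_1,\ldots,B_n$ are
independent, and equals $M$ if they are dependent.
\end{theor}

Polyhedra of dimension $n$ are independent. So independence is automatic if
$\dim C=n$, and more generally if $X$ is not compact and the $A_i$ have
dimension $n$, as they do for ample bundles. In \cite[Theorem 2.6]{E09} the
strict inequality is stated with no independence assumption, but the
assumption cannot be dropped.

\begin{exa}
On $\CP^2$, let $A_1=A_2$ be the standard triangle and $f_1=f_2=1-t_1$. The
index is the self-intersection number of a line, and $M=1$ as well. On
$\CP^1\times\C^2$, take trivial bundles and the functions
$f_1=f_2=x_1-x_2$, $f_3=x_1-x_2+x_2^2$ on the second factor. The index is
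$0$, because adding a constant to $f_1$ removes all common zeros, and $M=0$,
because all the polyhedra lie in a plane. In neither case are the leading
coefficients in general position.
\end{exa}

\subsection{Proof of Theorem \ref{main}}\label{ssproof}

\textbf{The volume swept out by facets.} For polyhedra $A$ and $B$
compatible with $\Gamma$, put $e_\gamma=B(\gamma)-A(\gamma)$ and, for
$0\leqslant\lambda\leqslant1$,
$$P_\lambda=(1-\lambda)A+\lambda B=
\{x\;|\;\gamma(x)\geqslant A(\gamma)+\lambda e_\gamma\mbox{ for all }\gamma\in\Gamma_1\}.$$

\begin{lemma}\label{sweep}
The polyhedra $A$ and $B$ form a pair if and only if $e_\gamma=0$ for all
$\gamma\in\Gamma_1\cap\partial\tau$. In this case
$$V(A,B)=\sum_{\gamma\in\Gamma_1\cap\Int\tau}e_\gamma\int_0^1\vol_{n-1}(P_\lambda^\gamma)\,d\lambda.$$
\end{lemma}

\textsc{Proof.} For $\gamma\in\partial\tau$, the faces $A^\gamma$ and
$B^\gamma$ are unbounded. So, if $(A,B)$ is a pair, then $A^\gamma$ meets
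$B$ and $B^\gamma$ meets $A$, which gives $e_\gamma=0$.

Conversely, assume this condition. For $e_\gamma\ne0$, the set
$Q_\gamma=\bigcup_\lambda P_\lambda^\gamma$ is then bounded, and its volume
is $|e_\gamma|\int_0^1\vol_{n-1}(P_\lambda^\gamma)\,d\lambda$ by Fubini's
theorem. For a point $x$ of $Q=\bigcup_\lambda P_\lambda$, the set of all
$\lambda$ with $x\in P_\lambda$ is a segment. Its right end is the least of
the numbers
$$1\quad\mbox{and}\quad\bigl(\gamma(x)-A(\gamma)\bigr)/e_\gamma\quad(e_\gamma>0).$$
The first number is least exactly when $x\in B$, and the one indexed by
$\gamma$ is least exactly when $x\in Q_\gamma$. These numbers are distinct
affine functions of $x$. Hence $B$ and the sets $Q_\gamma$ with
$e_\gamma>0$ cover $Q$, with overlaps of measure zero. Looking at left
ends, we see that the same holds for $A$ and the sets $Q_\gamma$ with
$e_\gamma<0$. Thus the symmetric difference of $A$ and $B$ lies in
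$\bigcup_\gamma Q_\gamma$, and
$\mathbf 1_A-\mathbf 1_B=\sum_\gamma\sign(e_\gamma)\mathbf 1_{Q_\gamma}$
almost everywhere. It remains to integrate. $\Box$

\medskip
\textbf{The contribution of compact divisors.} For pairs $(A_i,B_i)$
compatible with $\Gamma$, put
$$\alpha_i=c_1(L_{A_i}),\qquad\beta_i=c_1(L_{B_i}),\qquad
E_i=\sum_{\gamma\in\Gamma_1}\bigl(B_i(\gamma)-A_i(\gamma)\bigr)[D_\gamma].$$
By Lemma \ref{sweep}, only divisors contained in $Z$ occur in this sum. We
therefore regard $E_i$ as a class in $H^2(X,X\setminus Z)$. Its image in
$H^2(X)$ is $\alpha_i-\beta_i$.

\begin{lemma}\label{phi} We have
$$\sum_{k=1}^n\int_X\alpha_1\cdots\alpha_{k-1}\,E_k\,\beta_{k+1}\cdots\beta_n
=n!\Vol\bigl((A_1,B_1),\ldots,(A_n,B_n)\bigr).$$
\end{lemma}

\textsc{Proof.} If $X$ is compact and all the pairs equal $(A,\{0\})$, then
the lemma says that
$$\int_Xc_1(L_A)^n=n!\vol_n(A).\eqno(*)$$
Since $(*)$ is trivial for $n=0$, it suffices by induction to deduce the
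lemma in dimension $n$ from $(*)$ in dimension $n-1$.

The left hand side of the lemma is additive in each pair. It is also
symmetric, because the substitution $\alpha_i=\beta_i+E_i$ turns it into
$\sum_{J\ne\varnothing}\int_X\prod_{i\in J}E_i\prod_{i\notin J}\beta_i$. By
polarization, we only have to show that it equals $n!\,V(A,B)$ when all the
pairs equal $(A,B)$. By the polynomial identity
$\sum_{k=1}^n\alpha^{k-1}\beta^{n-k}=n\int_0^1\bigl((1-\lambda)\alpha+\lambda\beta\bigr)^{n-1}d\lambda$,
it is then equal to
$$n\sum_{\gamma\in\Gamma_1\cap\Int\tau}e_\gamma\int_0^1d\lambda
\int_{D_\gamma}\bigl((1-\lambda)\alpha+\lambda\beta\bigr)^{n-1}.$$
The inner integral is $(n-1)!\vol_{n-1}(P_\lambda^\gamma)$. For rational
$\lambda$ this follows from (T3) and $(*)$, applied to a multiple of
$P_\lambda$ that clears the denominator, and for other $\lambda$ it follows
by continuity. By Lemma \ref{sweep}, the total is $n!\,V(A,B)$. $\Box$

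\medskip
\textbf{The exact identity.} We return to the sections $s_i$. By (T1), we
may assume that the $B_i$ are compatible with $\Gamma$ too. Let $r_i$ be
the same series $f_i=\sum c_at^a$, regarded as a section of $L_{B_i}$
rather than of $L_{A_i}$. Comparing divisors, we get $[s_i]=[r_i]+E_i$. In
particular, $r_i$ and $s_i$ have the same zeros outside $Z$, so the two
collections have an index simultaneously. In that case
$$[s_1]\cdots[s_n]-[r_1]\cdots[r_n]=\sum_{k=1}^n[s_1]\cdots[s_{k-1}]\,E_k\,[r_{k+1}]\cdots[r_n].$$
Since $E_k$ is already supported on $Z$, the other factors of the $k$-th
term may be replaced by their images $\alpha_i$ and $\beta_i$ in $H^2(U)$.
Lemma \ref{phi} now gives
$$\ind(s_1,\ldots,s_n)=M+\ind(r_1,\ldots,r_n).\eqno(**)$$

In a chart of (T2), with $L_{B_i}$ trivialized by $t^{v_i}$, the section
$r_i$ is the series
$$f_i/t^{v_i}=\sum_ac_a\prod_jz_j^{\gamma_j(a)-B_i(\gamma_j)}.$$
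It has no negative exponents, so $r_i$ is holomorphic. Consider an orbit in
$Z$, on which $z_j=0$ exactly for $j\in J$, and any combination $\gamma$ of
the $\gamma_j$, $j\in J$, with positive coefficients. The terms that survive
on this orbit are those with $a\in B_i^\gamma$. Their sum is
$f_i^\gamma/t^{v_i}$, which does not depend on $z_j$, $j\in J$. So the
$r_i$ have a common zero on the orbit if and only if the $f_i^\gamma$ have
one in $T$. The covectors $\gamma$ obtained in this way fill $\Int\tau$.
Therefore \textit{the leading coefficients are in general position if and
only if $r_1,\ldots,r_n$ have no common zeros on $Z$.}

In general position the $r_i$ thus have no common zeros near $Z$, their
index is $0$, and Part 1 follows from $(**)$. Part 2 follows from $(**)$
and the next lemma.

\medskip
\textbf{The residual index.}

\begin{lemma}\label{resid}
Suppose that $r_1,\ldots,r_n$ vanish at a point $z\in Z$, and their index
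is defined. Then it is zero if $B_1,\ldots,B_n$ are dependent, and positive
if they are independent.
\end{lemma}

\textsc{Proof.} Let $S_i$ consist of the vertices of $B_i$ and, in the
independent case, of the points $a_i$ and $b_i$ of Definition \ref{indep}.
We perturb $r=(r_1,\ldots,r_n)$ by $g\in\bigoplus_i\C[S_i]$. By (T2), the
values of such $g$ at any given point fill the fiber of
$\bigoplus_iL_{B_i}$. By Sard's theorem, for almost every $g$ the
restriction of $r+g$ to each orbit is transversal to the zero section. This
means that all zeros of $r+g$ lie in $T$ and are simple. For small $g$ of
this kind, the index is the number of zeros in $K$, by (N).

Suppose that the $B_i$ are dependent, and fix any $a_i\in B_i\cap\Z^n$. At
a zero $p\in T$ of $f_i+g_i=\sum c'_bt^b$, its gradient with respect to
$\log t$ is $\sum c'_bp^b\,b=\sum c'_bp^b\,(b-a_i)$. The Jacobian at a
common zero is thus a combination of the determinants
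$\det(b_1-a_1,\ldots,b_n-a_n)$, $b_i\in B_i\cap\Z^n$, all of which vanish.
So there are no simple zeros in $T$, and the index is $0$.

Suppose that the $B_i$ are independent. Let $t^{v_i}$ trivialize $L_{B_i}$
at $z$, as in (T2). For $p\in T\cap\Int K$ and $\varepsilon\in\C$, put
$$g_i(t)=-\frac{f_i(p)}{p^{v_i}}\,t^{v_i}
+\varepsilon\Bigl(\frac{t^{b_i}}{p^{b_i}}-\frac{t^{a_i}}{p^{a_i}}\Bigr).$$
Then $p$ is a zero of $r+g$. The Jacobian of $f+g$ at $p$ with respect to
$\log t$ is a polynomial in $\varepsilon$ with the non-zero leading term
$\varepsilon^n\det(b_1-a_1,\ldots,b_n-a_n)$. Also $f_i(p)/p^{v_i}\to0$ as
$p\to z$, because $r_i(z)=0$. Choosing first $p$ and then $\varepsilon$, we
get an arbitrarily small $g$ for which $p$ is a simple zero. A simple zero
survives a slight change of $g$ to one of the kind above, so the index is
at least $1$. $\Box$

This completes the proof of Theorem \ref{main}.

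\begin{rem}
Bernstein's count of the roots of a generic system comes out as a
by-product. For compact $X$ and $B_i=\{0\}$, Lemma \ref{phi} expresses
$\int_X\alpha_1\cdots\alpha_n$ as $n!$ times the classical mixed volume of
$A_1,\ldots,A_n$. The first paragraph of the last proof, applied to the
bundles $L_{A_i}$, identifies this integral with the generic number of
roots in $T$.
\end{rem}

\section{Proofs of the applications}\label{s3}

\textsc{Proof of Theorem \ref{local}.} Apply Theorem \ref{main} with
$X=\C^n$, $Z=\{0\}$ and $A_i=\R^n_+$. The index is the local degree, and
the $B_i$ are independent because they have dimension $n$. $\Box$

\medskip
\textsc{Proof of Corollary \ref{res}.} We use the Cayley trick of
\cite[Subsection 3.2]{E09}, and include its justification. Let $Y$ be a
smooth compact toric variety whose fan is compatible with all
$\conv(\Sigma_i)$. The incidence variety
$\widetilde R=\{(y,g)\in Y\times H\,|\,g(y)=0\}$ is a vector bundle over
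$Y$. Hence it is irreducible, its dimension is $\dim H-m$, and its image
under the projection $\pi$ to $H$ is $R$.

We check that $\pi:\widetilde R\to R$ is birational. For $y\in\CC^N$,
$y\ne1$, let $J(y)$ be the set of all $i$ such that $y^a$ takes the same
value for all $a\in\Sigma_i$. It is a proper subset of $\{1,\ldots,n\}$,
because the differences generate $\Z^N$. The points $y$ with $J(y)=J$ form
a set of dimension at most $N-d(J)$. Vanishing at any one of them imposes
$n-|J|$ independent linear conditions on the systems $g$ with $g(1)=0$. As
the collection is essential, $N-d(J)<n-|J|$. So a generic system with the
root $1$ has no other root in the torus. By the torus action, $\pi$ is
injective on a dense Zariski open subset of $\widetilde R$. It is therefore
birational, and is an isomorphism over $R\setminus R'$ for some proper
closed subvariety $R'\subset R$. In particular, $R$ has codimension $m$.

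The series $f_i$ define sections $s_i$ of $L_{A_i}$ on $X=Y\times\C^m$ near
$Z=Y\times\{0\}$. They have a common zero over $x$ exactly when $w(x)\in R$,
so their index and the multiplicity of $w$ are defined simultaneously.
Suppose that they are. For almost every small $g\in H$, Sard's theorem
shows that the map $w+g$ avoids $R'$ and is transversal to $R\setminus R'$,
and that the sections $s_i+g_i$ have only simple common zeros. These zeros
project bijectively to $(w+g)^{-1}(R)$. Hence the index equals the
multiplicity.

It remains to check independence. Rado's theorem \cite{Rad} states that one
can choose linearly independent vectors, one from each of $n$ given subsets
of a vector space, if any $k$ of these subsets together span a space of
dimension at least $k$. For non-empty $J$, the differences of lattice
points of the polyhedra $B_i$, $i\in J$, span a space of dimension
$d(J)+m\geqslant|J|$. So the $B_i$ are independent, and Theorem \ref{main}
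gives the result. $\Box$

\medskip
\textsc{Proof of Corollary \ref{matr}.} Here $Y=\prod_j\CP^{l_j-1}$, so
$R=\pi(\widetilde R)$ is the variety of collections of degenerate matrices.
The edges of the simplices $\conv(\Sigma_i)$ generate the lattice. If $J$
contains $h_j$ columns of $W_j$, then
$|J|-d(J)=\sum_{h_j>0}(h_j-l_j+1)$, which is less than $m$ unless
$h_j=k_j$ for all $j$. So the collection is essential. The sets
$A_i\setminus B_i$ are bounded by the assumption on the entries, and
Corollary \ref{res} applies. $\Box$

\end{document}
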